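# KMS states of holomorphic maps without disintegration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Thomsen's classification of the KMS states of the conformal action associated with a holomorphic map. The Riesz representation theorem turns a KMS state into a measure on the groupoid. Off the unit space this measure lives on a countable set, and the KMS identity becomes one equation for its atoms. No disintegration theory or measurable fields of states are needed. We also show that the original statement must exclude maps of finite order, and no others.

## 1. The theorem

Let $S$ be a connected Riemann surface with a continuous conformal metric, and write $|F'(x)|$ for the norm of the differential of a holomorphic map $F$. Let $H:S\to S$ be holomorphic and non-constant. Let $X\subseteq S$ be non-empty, locally compact and without isolated points, with $H^{-1}(X)=X$. Fix a real number $\beta\neq0$.

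A finite Borel measure $m$ on $X$ is *$\beta$-conformal*, in the sense of Sullivan, if
$$m(H(B))=\int_B|H'|^\beta\,dm$$
for every Borel set $B\subseteq X$ on which $H$ is injective.

**The groupoid.** A *transfer of degree $k$* is an injective holomorphic map $\eta:U\to S$, with $U\subseteq S$ open, such that
$$H^n=H^l\circ\eta\quad\text{on }U\tag{1}$$
for some $n,l\ge0$ with $n-l=k$. Transfers preserve $X$ and its complement.

Let $G$ consist of the triples $(x,k,\eta)$, where $x\in X$ and $\eta$ is the germ at $x$ of a transfer of degree $k$. Put
$$r(x,k,\eta)=x,\qquad s(x,k,\eta)=\eta(x),\qquad (x,k,\eta)(\eta(x),k',\theta)=(x,k+k',\theta\circ\eta).$$
We identify $x\in X$ with the unit $(x,0,\mathrm{id})$. The sets
$$W(U,k,\eta)=\{(x,k,\eta):x\in U\cap X\}$$
form a base for the topology. Thomsen uses germs of restrictions to $X$. Since $X$ has no isolated points, the identity theorem shows that his groupoid $G_X$ is our $G$.

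Write $\Gamma_x=r^{-1}(x)\cap s^{-1}(x)$ for the isotropy group at $x$, and $\Gamma=\bigcup_x\Gamma_x$.

**The algebra.** The space $C_c(G)$ is a $*$-algebra with
$$(a*b)(g)=\sum_{uv=g}a(u)b(v),\qquad a^*(g)=\overline{a(g^{-1})}.$$
Let $\pi_x$ be its representation by left convolution on $\ell^2(s^{-1}(x))$. Its completion in the norm $\sup_x\|\pi_x(a)\|$ is $C_r^*(G)$. Restriction to $X$ extends to a conditional expectation $P:C^*_r(G)\to C_0(X)$.

Define continuous homomorphisms on $G$ by
$$L(x,k,\eta)=\log|\eta'(x)|,\qquad D=e^{\beta L}.$$
The *conformal action* is $\gamma_t(a)=e^{itL}a$. Since $C_c(G)$ is a dense invariant $*$-algebra of analytic elements, a state $\omega$ is $\beta$-KMS exactly when
$$\omega\big(a*(b/D)\big)=\omega(b*a)\qquad(a,b\in C_c(G)).\tag{2}$$

**Orbits.** Fix a base point $x$ in each orbit $O=s(r^{-1}(x))$. For $z\in O$, choose $h_z\in G$ with $r(h_z)=x$ and $s(h_z)=z$.

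The orbit is *consistent* if $L(\Gamma_x)=\{0\}$. Then $D(h_z)$ is independent of the choice of $h_z$; it is Thomsen's $l_x(z)^\beta$. The orbit is *$\beta$-summable* if it is consistent and
$$Z_O=\sum_{z\in O}D(h_z)<\infty .$$
Neither property depends on the base point. For such an orbit and a state $\varphi$ of $C^*(\Gamma_x)$, viewed as a positive definite function with $\varphi(x)=1$, put
$$\omega_O^\varphi(a)=\frac1{Z_O}\sum_{z\in O}D(h_z)\sum_{g\in\Gamma_x}\varphi(g)\,a(h_z^{-1}gh_z)\qquad(a\in C_c(G)).$$

A cycle of $H$ with multiplier $\lambda$ is *critical* if $\lambda=0$ and *neutral* if $|\lambda|=1$.

**Theorem** (Thomsen [T, Theorem 5.6], with the construction underlying it). *Suppose that no iterate $H^p$, $p\geq1$, is the identity.*

*(a) $G$ is a second countable, locally compact, Hausdorff, étale groupoid with abelian isotropy groups.*

*(b) The orbit of $x$ is consistent if and only if $x$ is not pre-periodic, or is pre-periodic to a critical or neutral cycle.*

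*(c) The $\beta$-KMS states of the conformal action are exactly the functionals*
$$\omega(a)=t_0\int_XP(a)\,dm+\sum_O t_O\,\omega_O^{\varphi_O}(a).\tag{3}$$
*Here $m$ is a non-atomic $\beta$-conformal probability measure, $O$ runs over the $\beta$-summable orbits, and the coefficients are non-negative with sum $1$. Terms with coefficient zero are omitted. The state determines the coefficients, and the data $m,\varphi_O$ in the remaining terms.*

The hypothesis on iterates is missing from the arXiv text of [T], but it is used there: the proof needs the points with non-trivial isotropy to form a countable set. It costs no strength, because (c) is false for every map of finite order (§6). One must also allow $t_0=0$, as the applications in [T] do.

## 2. Previous work and what is new

Renault [R, Proposition II.5.4] related KMS states to quasi-invariant measures and classified them for principal groupoids; see also [KR]. Neshveyev [N] treated second countable étale groupoids with arbitrary isotropy. He used Renault's disintegration theorem to describe the KMS states of the full $C^*$-algebra by measurable fields of states. Christensen [C] extended this description to weights.

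Thomsen's proof starts from Neshveyev's theorem, transfers it to the reduced algebra, decomposes the field of states, and proves uniqueness by a separate approximation argument. This is the simplest complete proof known to me, although I have not been able to search the literature.

The contribution here is a simpler proof, together with the correction for maps of finite order.

| Ingredient of [T] | Replacement |
|---|---|
| Neshveyev's theorem, passage from the full algebra, and uniqueness argument (§2.2) | The atoms of a Riesz measure (Proposition 4) |
| Counting germs at critical points to get second countability (4.1, 4.3) | Evaluation at one regular point (Lemma 1) |
| Böttcher's theorem and case analyses of isotropy and consistency (4.2, 4.4, 5.4, 5.5) | The single equation (4) |
| Partition and error estimates for conformal measures (5.2, 5.3) | The chain rule (Lemma 3) |

Viewing a state as a measure on the groupoid, and Steps 1 and 2 of Proposition 4, go back to Renault. The equivariance condition in that proposition is the discrete form of Neshveyev's. All of these are proved below.

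We use textbook complex analysis and measure theory, the equality $C^*(\Lambda)=C^*_r(\Lambda)$ for a discrete abelian group $\Lambda$, and the following elementary facts about étale groupoids. A *bisection* will mean an open set on which $r$ and $s$ are injective.

- $C_c(G)$ is spanned by functions supported in bisections, and these satisfy $\|a\|=\|a\|_\infty$.
- If $a,b$ are supported in bisections $W,W'$, then $a*b$ is supported in the bisection $WW'$, and $(a*b)(uv)=a(u)b(v)$ for composable $u\in W$, $v\in W'$.
- $C_c(X)$ contains an approximate unit for $C_r^*(G)$.

## 3. Three lemmas on holomorphic maps

**Lemma 1.** *$G$ is second countable, locally compact, Hausdorff and étale. If no iterate of $H$ is the identity, then $\Gamma\setminus X$ is countable.*

*Proof.* Products and inverses of basic sets are basic, and $r,s$ map each basic set homeomorphically onto an open subset of $X$. So $G$ is a locally compact étale groupoid.

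The continuous map $(x,k,\eta)\mapsto(x,k)$ separates arrows with different $(x,k)$. Two different germs at $x$, represented on a common connected domain, have different germs at every point of that domain. Hence $G$ is Hausdorff.

Let $U$ range over a countable base of $S$ consisting of non-empty connected sets. Given $U,n,l$, pick $z\in U$ with $(H^n)'(z)\ne0$. If $\eta$ solves (1), then $\eta(z)$ lies in the countable set $H^{-l}(H^n(z))$, and $H^l$ is locally injective at $\eta(z)$ by the chain rule. So the value $\eta(z)$ determines $\eta$ near $z$, and therefore on $U$. Thus the sets $W(U,k,\eta)$ with these $U$ form a countable base.

Such a set meets $\Gamma$ at the fixed points of $\eta$. There are only countably many of these unless $\eta=\mathrm{id}$. In that case (1) makes $H^{|k|}$ the identity on the open set $H^{\min(n,l)}(U)$, and hence on $S$. Then $k=0$ by hypothesis, and the set consists of units. ∎

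**Lemma 2.** *Each $\Gamma_x$ is abelian. Moreover, $L(\Gamma_x)\neq\{0\}$ if and only if $x$ is pre-periodic to a cycle whose multiplier satisfies $|\lambda|\notin\{0,1\}$.*

*Proof.* Up to inversion, every element of $\Gamma_x$ has degree $k\geq0$. It is then a biholomorphic germ $\eta$ fixing $x$, with $H^l\circ\eta=H^k\circ H^l$ for some $l$. This forces $H^k$ to fix $y=H^l(x)$.

Given any $k,l\geq 0$ such that $H^k$ fixes $y=H^l(x)$, choose coordinates centred at $x$ and at $y$ in which $H^l(z)=z^d$. The equation for $\eta$ becomes
$$\eta(z)^d=H^k(z^d).\tag{4}$$

For $k=0$, the solutions are the rotations $\eta(z)=\zeta z$ with $\zeta^d=1$. So $L$ vanishes on elements of degree zero. Also, the homomorphism
$$\Gamma_x\to\mathbb Z\times\mathbb C^\times,\qquad (x,k,\eta)\mapsto(k,\eta'(x))$$
has trivial kernel, so $\Gamma_x$ is abelian.

For $k>0$, the point $y$ is periodic, and comparing coefficients of $z^d$ in (4) gives
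$$\eta'(x)^d=(H^k)'(y).$$
The right side is a positive power of the multiplier $\lambda$, and $\eta'(x)\neq0$. Hence $|\eta'(x)|\neq1$ implies $|\lambda|\notin\{0,1\}$.

Conversely, suppose that $y=H^l(x)$ has period $k$ and $|\lambda|\notin\{0,1\}$. The right side of (4) vanishes to order exactly $d$, so it has a holomorphic $d$-th root $\eta$ with a simple zero. This gives an element of $\Gamma_x$ with $|\eta'(x)|^d=|\lambda|\ne1$. ∎

These two lemmas prove (a) and (b).

For a finite measure $m$ on $X$, define a measure $r^*m$ on $G$ by
$$\int f\,d(r^*m)=\int_X\sum_{r(g)=x}f(g)\,dm(x),$$
and define $s^*m$ in the same way. On a bisection, these are copies of $m$ transported by $r$ and by $s$. Consider the condition
$$s^*m=D\cdot r^*m.\tag{Q}$$

**Lemma 3.** *A finite non-atomic measure $m$ on $X$ satisfies (Q) if and only if it is $\beta$-conformal.*

*Proof.* Extend $m$ by zero to $S$. Call an injective holomorphic map $F:U\to S$ *good* if
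$$m(F(B))=\int_B|F'|^\beta\,dm\tag{5}$$
for all Borel $B\subseteq U$. Read on the basic sets, (Q) says precisely that all transfers are good.

Goodness is equivalent to $\int_{F(U)}f\,dm=\int_U(f\circ F)|F'|^\beta dm$ for all Borel $f\ge0$. By the chain rule, composites and inverses of good maps are therefore good.

We also have a patching principle. *If a holomorphic map $F$ is good near every point outside a countable set, then (5) holds for every Borel set $B$ on which $F$ is injective.* To see this, partition $B$ into a countable set and countably many Borel pieces lying in open sets where $F$ is good. The countable set and its image are null. Add up (5) over the other pieces.

Now suppose (Q) holds. Near each non-critical point, $H$ is a transfer and hence good. By patching, $m$ is $\beta$-conformal.

Conversely, suppose $m$ is $\beta$-conformal, so that the injective restrictions of $H$ to open sets are good. Let $\eta$ be a transfer satisfying (1). Near any point outside the countable critical set of $H^n$, it is a composite of $n$ such restrictions and $l$ inverses of such restrictions. By patching, $\eta$ is good. ∎

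## 4. KMS states and their atoms

**Proposition 4.** *Let $G$ be any second countable, locally compact, Hausdorff, étale groupoid with unit space $X$, with abelian isotropy groups, and with $\Gamma\setminus X$ countable. Let $D:G\to(0,\infty)$ be a continuous homomorphism. The formula*
$$\omega(a)=\int_Xa\,dm+\sum_{g\in\Gamma}w(g)a(g)\qquad(a\in C_c(G))\tag{6}$$
*gives a bijection between the states of $C^*_r(G)$ satisfying (2) and the pairs $(m,w)$ such that:*

*(i) $m$ is a finite non-atomic measure on $X$ satisfying (Q);*

*(ii) $w:\Gamma\to\mathbb C$ is positive definite (possibly zero) on each $\Gamma_x$, and*
$$w(h^{-1}gh)=D(h)\,w(g)\qquad(h\in G,\ g\in\Gamma_{r(h)});\tag{7}$$

*(iii) $m(X)+\sum_{x\in X}w(x)=1$.*

Positive definiteness gives $|w(g)|\le w(r(g))$. So $w$ is absolutely summable over each bisection, and the sum in (6) converges absolutely.

*Proof.* We use the following computation in both directions. For $a,b\in C_c(G)$, put $f(g)=a(g^{-1})b(g)/D(g)$. Then for $x\in X$,
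$$\big(a*(b/D)\big)(x)=\sum_{s(g)=x}f(g),\qquad (b*a)(x)=\sum_{r(g)=x}D(g)f(g).\tag{8}$$

**From states to pairs.** Let $\omega$ be a state satisfying (2). For a bisection $W$, we have $|\omega(a)|\le\|a\|_\infty$ on $C_c(W)$. By the Riesz theorem, $\omega$ is given there by a unique finite complex measure $\mu_W$. These measures agree on overlaps. The measure $\mu_X$ is a probability measure, because $C_c(X)$ contains an approximate unit. Define
$$m=\text{the non-atomic part of }\mu_X,\qquad w(g)=\mu_W(\{g\})\quad(g\in\Gamma\cap W).$$
Then (iii) holds. By uniqueness in the Riesz theorem, no other pair can represent $\omega$. It remains to check (6), (i) and (ii).

*Step 1: formula (6).* Each $g\notin\Gamma$ lies in a bisection $W$ with $r(W)\cap s(W)=\emptyset$. Given $a\in C_c(W)$, choose $b\in C_c(r(W))$ equal to $1$ on $r(\operatorname{supp}a)$. Since $D=1$ on $X$, (2) gives
$$\omega(a)=\omega(b*a)=\omega(a*b)=0.$$
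Thus all the Riesz measures are concentrated on $\Gamma$. As $\Gamma\setminus X$ is countable, (6) holds for functions supported in a bisection, and hence on $C_c(G)$.

*Step 2: condition (i).* Given $f\ge0$ in $C_c(G)$ supported in a bisection, take $b=\sqrt{Df}$ and $a=b^*$. Both products in (8) are then supported in $X$, so (2) reads
$$\int f\,d(s^*\mu_X)=\int Df\,d(r^*\mu_X).$$
Hence $s^*\mu_X=D\cdot r^*\mu_X$. Taking non-atomic parts on each bisection gives (Q) for $m$.

*Step 3: condition (ii).* For each $u\in G$, choose functions $e_u^j\in C_c(G)$, supported in one bisection, that decrease pointwise to the indicator of $\{u\}$ as $j\to\infty$. We apply dominated convergence to the Riesz measures of product bisections.

Let $g\in\Gamma_{r(h)}$, and take $a=e^j_{h^{-1}g}$ and $b=e^j_h$ in (2). The left side tends to $w(h^{-1}gh)/D(h)$, and the right side tends to $w(g)$. This is (7).

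For a finite sum $a_j=\sum_{g\in\Gamma_x}c_ge_g^j$, we obtain in the same way
$$\sum_{g,h\in\Gamma_x}\overline{c_g}\,c_h\,w(g^{-1}h)=\lim_j\omega(a_j^**a_j)\ge0.$$
So $w$ is positive definite on $\Gamma_x$.

**From pairs to states.** Let $(m,w)$ satisfy (i)–(iii). The function $w|_{\Gamma_x}$ defines a positive functional of norm $w(x)$ on $C^*(\Gamma_x)=C_r^*(\Gamma_x)$. The compression of $\pi_x(a)$ to $\ell^2(\Gamma_x)$ is convolution by $a|_{\Gamma_x}$. Therefore
$$a\mapsto\sum_{g\in\Gamma_x}w(g)a(g)$$
extends to a positive functional on $C_r^*(G)$ of norm at most $w(x)$. Adding these functionals to $\int P(\cdot)\,dm$ shows that (6) extends to a positive functional. Evaluating along an approximate unit in $C_c(X)$ shows that its norm is $1$, by (iii).

The integral term of (6) satisfies (2), by (8) and (Q). For the other term, let $a,b$ be supported in bisections. Whenever both $uv$ and $vu$ are defined, (7) gives $w(uv)=D(v)w(vu)$. Summing over these pairs gives the equality of absolutely convergent sums
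$$\sum_{u,v}w(uv)\,\frac{a(u)b(v)}{D(v)}=\sum_{u,v}w(vu)\,b(v)a(u).$$
This is (2) for the second term. ∎

**Proof of part (c).** Lemmas 1 and 2 allow us to apply Proposition 4. By Lemma 3, the integral terms in (6) are exactly the first terms in (3). It remains to solve (7) on each orbit $O$, with base point $x$.

Taking $g=r(h)$ in (7) gives
$$w(s(h))=D(h)\,w(r(h)).\tag{9}$$
If $w(x)=0$, then $w$ vanishes on $O$, and hence on all the isotropy groups over $O$.

Suppose $w(x)>0$. Then (9) gives $D=1$ on $\Gamma_x$, so $O$ is consistent, because $\beta\ne0$. It also gives
$$t_O:=\sum_{z\in O}w(z)=Z_O\,w(x).$$
Since $t_O\le1$, the orbit is $\beta$-summable. The function $\varphi_O=w|_{\Gamma_x}/w(x)$ is a state, and (7) yields
$$w(h^{-1}gh)=\frac{t_O}{Z_O}\,D(h)\,\varphi_O(g)\qquad(r(h)=x,\ g\in\Gamma_x).\tag{10}$$
So $O$ contributes exactly $t_O\omega_O^{\varphi_O}$ to (6).

Conversely, take a $\beta$-summable orbit $O$, a number $t_O>0$ and a state $\varphi_O$. Then (10) defines $w$ unambiguously over $O$. Indeed, if $h^{-1}gh=h_1^{-1}g_1h_1$, then $h_1h^{-1}\in\Gamma_x$, so $g=g_1$ by commutativity and $D(h)=D(h_1)$ by consistency. This $w$ is positive definite on each isotropy group, and it satisfies (7) because $D$ is multiplicative.

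Finally, (iii) says that $t_0+\sum_O t_O=1$. Thus the data in (3) correspond bijectively to the pairs in Proposition 4. This proves existence and uniqueness, and completes the proof of the theorem. ∎

With (Q) in place of conformality, this section also proves Thomsen's abstract decomposition theorem [T, Theorem 2.4].

## 5. Application: the phase transition

For completeness we deduce Thomsen's application [T, Theorem 6.2]. Let $H(z)=z^2+c$ on $\mathbb C$ with the Euclidean metric. Let $X=J$ be the Julia set, and let $\delta$ be its Hausdorff dimension. Assume the Collet–Eckmann condition:
$$0\in J,\qquad |(H^n)'(c)|\ge C\rho^n\quad(n\geq 1),\qquad\text{for some }C>0,\ \rho>1.$$
The requirement $0\in J$ is implicit in [T]. Put $O_0=\bigcup_{n\ge0}H^{-n}(0)$.

We use the same dynamical input as Thomsen, due to Graczyk and Smirnov ([GS], in particular Corollary 5.1). It played no part in the theorem above.

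> For $0<\beta<\delta$ there is no $\beta$-conformal probability measure on $J$. For $\beta=\delta$ there is exactly one, and it is non-atomic. For $\beta>\delta$ one exists, and every such measure is concentrated on $O_0$.

**Corollary.** *There is no $\beta$-KMS state for $0<\beta<\delta$. For $\beta=\delta$ there is exactly one, namely $\int P(\cdot)\,dm$ with $m$ the $\delta$-conformal measure. For $\beta>\delta$ there is none if $0$ is pre-periodic. Otherwise there are exactly two extremal ones, and their measure on $J$ is concentrated on $O_0$.*

*Proof.* The quoted result settles the non-atomic term of (3), so we need only find the $\beta$-summable orbits for $\beta>0$.

Since $(H^n)'(c)\ne0$ for all $n$, the point $0$ is not periodic. So $H^n$ is a transfer near each $z\in H^{-n}(0)$. Conversely, if (1) holds near $0$, we may take $n\geq1$, and then $(H^l)'(\eta(0))=0$, so $\eta(0)\in O_0$. Thus $O_0$ is the orbit of $0$.

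Let $O$ be $\beta$-summable, and let $w$ belong to one of the states $\omega_O^\varphi$. By (9),
$$|(H^n)'(c)|^\beta w(c)=w(H^n(c))\le1$$
for all $n$, so $w(c)=0$. Hence $w(H(z))=|H'(z)|^\beta w(z)$ holds at $z=0$, and it holds at all other points of $J$ by (9). The probability measure with atoms $w(z)$ is therefore $\beta$-conformal. This forces $\beta>\delta$ and $O=O_0$.

If $0$ is pre-periodic, the Collet–Eckmann condition makes its eventual cycle repelling. Then $O_0$ is not consistent, by (b).

If $0$ is not pre-periodic, then $O_0$ is consistent. For $\beta>\delta$, a $\beta$-conformal probability measure $\nu$ on $O_0$ satisfies $\nu(\{z\})=D(h_z)\nu(\{0\})$, with base point $0$. So $O_0$ is $\beta$-summable. Every $H^l$ with $l\geq1$ has local degree $2$ at $0$, so (4) gives $\Gamma_0\cong\mathbb Z/2$. The states of $C^*(\mathbb Z/2)$ form a segment, whose endpoints give the two extremal KMS states. ∎

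Multiplication by $\eta'(x)/|\eta'(x)|$ defines an automorphism commuting with $\gamma$. It changes the sign of $w$ off the unit space, so it exchanges these two states. This is Thomsen's symmetry breaking.

## 6. Maps of finite order must be excluded

Suppose $H$ has finite order $p$. All but countably many $x\in X$ have exact period $p$. For these points, $\Gamma_x=\{(x,jp,\mathrm{id}):j\in\mathbb Z\}$, and the orbit is finite and consistent.

The construction of states from pairs in §4 did not use countability of $\Gamma\setminus X$. So the trivial character of $\Gamma_x$ gives a $\beta$-KMS state
$$\omega_x(a)=\frac{\sum_{i=0}^{p-1}|(H^i)'(x)|^\beta\sum_{j\in\mathbb Z}a(H^i(x),jp,\mathrm{id})}{\sum_{i=0}^{p-1}|(H^i)'(x)|^\beta},$$
which depends continuously on $x$.

The space $X$ contains a Cantor set, so it carries a non-atomic probability measure $\nu$. Then $\omega=\int\omega_x\,d\nu(x)$ is a $\beta$-KMS state whose measure on $X$ is non-atomic. If (3) held, only its first term could occur, and $\omega$ would vanish on functions supported in the bisection $\{(x,p,\mathrm{id}):x\in X\}$. But the Riesz measure of $\omega$ on that bisection has mass $1$.

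So (c) fails for every map of finite order, and the theorem covers exactly the cases in which the classification is true.
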